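\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\Stir}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\Euler}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\oP}{\mathsf{P}}
\newcommand{\oQ}{\mathsf{Q}}
\newcommand{\oX}{\mathsf{X}}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\exc}{exc}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\Bot}{Bot}

\title[Joint counts of runs in trees and mappings]{Joint counts of ascending and descending runs in labelled trees and mappings}
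\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lackner and Panholzer counted rooted labelled trees and mappings by their ascending runs. For ascending and descending runs together they obtained implicit generating functions and a central limit theorem. We solve the joint enumeration problem explicitly: the counts are single positive sums of Eulerian numbers times binomial coefficients, and the formul{\ae} extend to prescribed sets of starting nodes. We show that the joint counting polynomials are real stable, and we give an asymptotic formula with relative error $\OO(1/n)$ that holds uniformly for \emph{all} possible numbers of runs. A bijection turning descents into leaves answers, in corrected form, a question of Lackner and Panholzer.
\end{abstract}

\maketitle

\section{Introduction}

A function $f$ from $[n]=\{1,\dots,n\}$ to itself, called an $n$-mapping, can be drawn as a digraph with edges $y\to f(y)$. The components of this digraph are cycles of rooted labelled trees, and the typical shape of a random mapping is well understood~\cite{FO}. Questions about the order of the labels lead to different statistics. Ascending edges were enumerated by E\u{g}ecio\u{g}lu and Remmel~\cite{ER} and shown to be asymptotically normal by Clark~\cite{Cla}; see~\cite{DTW} for recent work on trees biased by this statistic. Gessel~\cite{Ges} counted forests by their leaves and by the nodes that have a smaller child, and Panholzer~\cite{Pan} studied consecutive patterns.

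Our starting point is the work of Lackner and Panholzer~\cite{LP} on runs, that is, on maximal monotone directed paths. They proved that $\frac{n!}{(n-m)!}\Stir{n}{m}$ of the $n$-mappings have $m$ ascending runs, and that the number for trees is smaller by the factor $n$. For ascending and descending runs together, they characterized the generating functions by a transcendental equation and deduced a bivariate central limit theorem. They also observed a relation to Gessel's enumeration and left its combinatorial explanation open.

In this work we determine the joint distribution exactly, and we then approximate it over its entire support. The exact formul{\ae} contain the Stirling number formul{\ae} as marginals. The approximation gives each individual count up to a factor $1+\OO(1/n)$, from the centre of the distribution to its corners. Local limit and precise large deviation theorems are special cases. We also locate the zeros of the counting polynomials, and we give the missing bijection. The relation that it explains holds for forests and for mappings, but not for single trees, for which it was stated in~\cite{LP}.

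Several earlier results are close to ours or enter the proofs. After a change of variables, the equation of~\cite{LP} is a specialization of Gessel's equation for labelled binary trees. That equation was studied by Kalikow~\cite{Kal}, Drake~\cite{Dra}, Tewari~\cite{Tew}, and Gessel, Griffin and Tewari~\cite{GGT}. The last of these papers gives positive expansions in ribbon Schur functions, which are analogues of Eulerian numbers. Sums of Eulerian numbers times binomial coefficients appear in Yoshinaga's work on the Linial arrangement~\cite{Yos}, whose regions are counted by another specialization. Our encoding of trees goes back to~\cite{ER}. Proving stability by means of linear operators is the method of~\cite{BB,BHVW}. The asymptotic analysis uses the uniform saddle-point estimate for Eulerian numbers~\cite{Dan,Jan}. It keeps certain factorials exact, as Temme~\cite{Tem} did for Stirling numbers. To the best of our knowledge, the results stated in Section~\ref{sec:results} are new.

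Section~\ref{sec:results} fixes the notation and states the results. The exact formul{\ae} are proved in Section~\ref{sec:exact}, stability in Section~\ref{sec:stable}, and the asymptotic results in Section~\ref{sec:asymp}. Section~\ref{sec:leaves} contains the bijection.

\section{Preliminaries and main results}\label{sec:results}

\subsection{Preliminaries}

Trees are rooted, unordered and labelled by $[n]$, with edges directed towards the root. A forest is a set of such trees whose labels together form $[n]$. In a tree, forest or mapping, a node $x$ is an \emph{ascent} if it has an in-neighbour smaller than $x$, a \emph{descent} if it has an in-neighbour larger than $x$, and a \emph{leaf} if it has no in-neighbour. We write $\Asc$ and $\Des$ for the sets of ascents and descents. As in~\cite{LP}, runs are counted by their starting nodes. Ascending runs start at the nodes outside $\Asc$, and descending runs at the nodes outside $\Des$.

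Let $F_{n,m,\ell}$ and $G_{n,m,\ell}$ be the numbers of trees and of mappings of size $n$ with $m$ ascending and $\ell$ descending runs. To treat both families at once, we put
\[
\eps=1\ \text{ for trees},\qquad \eps=0\ \text{ for mappings},\qquad N=n-\eps ,
\]
and assume $N\ge1$. Either family has $n^N$ members. We denote by $H(i,j)$ the number of members with $i$ ascents and $j$ descents, so $H(i,j)$ is $F_{n,n-i,n-j}$ or $G_{n,n-i,n-j}$. Reversing the labels shows that $H(i,j)=H(j,i)$.

For a permutation $\pi\in\mathfrak S_N$ let $\Exc(\pi)=\{y:\pi(y)>y\}$ and $\exc(\pi)=|\Exc(\pi)|$. The Eulerian number $\Euler{N}{s}$ counts the $\pi\in\mathfrak S_N$ with $\exc(\pi)=s$. Binomial coefficients with a negative lower index are zero, and $x!=\Gamma(x+1)$ for real $x$. A polynomial is \emph{stable} if it does not vanish when all its variables lie in the open upper half-plane $\mathbb H$.

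\subsection{Results}

\subsubsection{Exact enumeration}

\begin{theorem}\label{thm:numbers}
For $n\ge2$,
\begin{align*}
F_{n,m,\ell}&=\sum_{s=1}^{n-1}\Euler{n-1}{s-1}\binom{s}{n-m}\binom{s}{n-\ell}\binom{n-1-s}{m+\ell-n-1},\\
G_{n,m,\ell}&=\sum_{s=0}^{n-1}\Euler{n}{s}\binom{s}{n-m}\binom{s}{n-\ell}\binom{n-s}{m+\ell-n}.
\end{align*}
\end{theorem}

In the common notation, both formul{\ae} read
\begin{equation}\label{eq:H}
H(i,j)=\sum_{s=\eps}^{N-1+\eps}\Euler{N}{s-\eps}\binom si\binom sj\binom{N-s}{N-i-j}.
\end{equation}
One can even prescribe where the runs start. For $\pi\in\mathfrak S_N$ define two subsets of $[n]$, each of size $\exc(\pi)+\eps$:
\begin{align*}
\Top(\pi)&=\pi(\Exc(\pi)),&\Bot(\pi)&=\Exc(\pi)&&\text{for mappings},\\
\Top(\pi)&=\pi(\Exc(\pi))\cup\{n\},&\Bot(\pi)&=\{1\}\cup\{y+1:y\in\Exc(\pi)\}&&\text{for trees}.
\end{align*}

\begin{theorem}\label{thm:sets}
For $A,D\subseteq[n]$, the number of trees, respectively mappings, with $\Asc=A$ and $\Des=D$ is
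\[
\sum_{\substack{\pi\in\mathfrak S_N\\ A\subseteq\Top(\pi),\ D\subseteq\Bot(\pi)}}\binom{N-\eps-\exc(\pi)}{N-|A|-|D|}.
\]
\end{theorem}

\begin{remark}
Summing \eqref{eq:H} over $j$ gives $\binom Ni\sum_s\Euler{N}{s-\eps}\binom si$. With the classical identity $\sum_s\Euler Ns\binom si=(N-i)!\Stir{N}{N-i}$ (see~\cite{GKP}), and the recurrence of the Stirling numbers if $\eps=1$, this becomes $\frac{N!}{i!}\Stir{n}{n-i}$. This is \cite[Theorem~1]{LP}.
\end{remark}

\subsubsection{Zeros}

\begin{theorem}\label{thm:stable}
The polynomials $\sum_{m,\ell}F_{n,m,\ell}v^mw^\ell$ and $\sum_{m,\ell}G_{n,m,\ell}v^mw^\ell$ are stable for every $n\ge1$. Consequently, in a random tree or mapping of any size, the total number of runs is distributed as a sum of independent Bernoulli variables. The same holds for the number of ascending runs conditioned on any possible number of descending runs.
\end{theorem}

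Stability does not extend to the finer count of Theorem~\ref{thm:sets}; see Remark~\ref{rem:notstable}.

\subsubsection{Asymptotics over the whole range}

Let $K(\theta)=\ln\frac{e^\theta-1}{\theta}$ be the cumulant generating function of the uniform distribution on $[0,1]$. Its derivative maps $\mathbb R$ increasingly onto $(0,1)$. For real $x$ with $0<x+1-\eps<N+1$, define $\theta=\theta(x)$ and $E(x)$ by
\[
K'(\theta)=\frac{x+1-\eps}{N+1},\qquad
E(x)=\frac{N!\;e^{(N+1)K(\theta)-(x+1-\eps)\theta}}{\sqrt{2\pi(N+1)K''(\theta)}} .
\]
Note that $\theta'(x)=1/((N+1)K''(\theta))$.

\begin{theorem}\label{thm:uniform}
Let $n$ be sufficiently large, let $i\ge j\ge0$ be arbitrary with $H(i,j)\ne0$, and put $k=N-i-j$. If $j=0$, then $H(i,0)=E(i)(1+\OO(1/n))$. If $j\ge1$, there is a unique $s\in(i,i+j)$ such that
\[
p=s-i,\qquad q=s-j,\qquad r=i+j-s,\qquad t=N-s
\]
satisfy
\begin{equation}\label{eq:saddle}
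e^{\theta(s)}\,p\,q\,t=r\,s^2 .
\end{equation}
With $\kappa=\theta'(s)+\frac1q-\frac2s-\frac1t$ we then have
\begin{equation}\label{eq:uniform}
H(i,j)=E(s)\cdot\frac{s!^2\;t!}{i!\;j!^2\;k!\;q!}\cdot\frac{j^j}{p^p\,r^r}\cdot\frac{1+\OO(1/n)}{\sqrt{1+\kappa pr/j}} .
\end{equation}
The implied constants are absolute.
\end{theorem}

\begin{remark}
By symmetry, the theorem covers every nonzero $F_{n,m,\ell}$ and $G_{n,m,\ell}$. The order of its error term is attained: for mappings $H(0,0)=1$, whereas Stirling's formula gives $E(0)=1+\frac1{12n}+\OO(n^{-2})$.
\end{remark}

Away from the boundary the formula simplifies. Let $I(\sigma)=\sup_\theta(\sigma\theta-K(\theta))$ and $h(x)=-x\ln x-(1-x)\ln(1-x)$. On the triangle $\mathcal T=\{(\alpha,\beta):\alpha,\beta>0,\ \alpha+\beta<1\}$ put
\begin{gather*}
\Psi(\alpha,\beta,\sigma)=1+I(\sigma)-\sigma h\Big(\frac\alpha\sigma\Big)-\sigma h\Big(\frac\beta\sigma\Big)-(1-\sigma)\,h\Big(\frac{1-\alpha-\beta}{1-\sigma}\Big),\\
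J(\alpha,\beta)=\min_{\max(\alpha,\beta)<\sigma<\alpha+\beta}\Psi(\alpha,\beta,\sigma).
\end{gather*}

\begin{corollary}\label{cor:local}
Uniformly for $(\alpha,\beta)=(i/N,j/N)$ in a compact subset of $\mathcal T$,
\[
\frac{H(i,j)}{n^N}=\frac{C_\eps(\alpha,\beta)}{N}\,e^{-NJ(\alpha,\beta)}\big(1+\OO(1/n)\big),
\]
with the positive smooth function $C_\eps$ given in \eqref{eq:C}. In particular, let $\xi=n^{-1/2}\big((m,\ell)-(1-e^{-1})(n,n)\big)$. Uniformly for $|\xi|\le n^{1/6}$, the probability that a random tree or mapping has $m$ ascending and $\ell$ descending runs is
\[
\frac{e^{-\frac12\xi\Sigma^{-1}\xi^{\mathsf T}}}{2\pi n\sqrt{\det\Sigma}}\Big(1+\OO\Big(\frac{1+|\xi|^3}{\sqrt n}\Big)\Big),\qquad
\Sigma=e^{-2}\begin{pmatrix}e-2&e-3\\ e-3&e-2\end{pmatrix}.
\]
\end{corollary}

\subsubsection{Descents and leaves}

\begin{theorem}\label{thm:bij}
There is an explicit bijection from the forests on $[n]$ to themselves that preserves the set of ascents and sends a forest with $j$ descents to a forest with $j+1$ leaves. There is also an explicit bijection from the $n$-mappings to themselves that preserves the set of ascents and sends a mapping with $j$ descents to a mapping with $j$ leaves.
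\end{theorem}

\section{Exact enumeration}\label{sec:exact}

\subsection{Forests as words}

The following encoding is a variant of the bijection of~\cite{ER}. For trees it is the bijection $\varphi$ of~\cite{LP} with marked node $n$.

\begin{lemma}\label{lem:code}
The forests on $[n]$ are in bijection with the words $g:[n-1]\to\{0,1,\dots,n\}$, in such a way that
\[
\Asc=\{g(y):g(y)>y\},\qquad \Des=\{g(y):1\le g(y)\le y\},
\]
and the leaves are the elements of $[n]$ that do not occur in $g$. Trees correspond to the words without the letter $0$.
\end{lemma}

\begin{proof}
Let $\tau(y)$ be the out-neighbour of $y$, with $\tau(y)=0$ for roots. Let $n=c_1>c_2>\dots>c_b$ be the right-to-left maxima of the path from $n$ to the root $c_b$ of its tree. Put $g(c_\nu)=\tau(c_{\nu-1})$ for $2\le\nu\le b$, and $g(y)=\tau(y)$ for all other $y<n$. This closes the segment of the path from $\tau(c_{\nu-1})$ to $c_\nu$ into a cycle with maximum $c_\nu$.

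Conversely, given $g$, list the maxima of its cycles as $c_2>\dots>c_b$ and put $c_1=n$. Setting $\tau(c_{\nu-1})=g(c_\nu)$ and $\tau(c_b)=0$ inverts the construction.

The only edges that change are the descending edges $c_{\nu-1}\to x$. Each is replaced by a value $g(c_\nu)=x\le c_\nu$. This gives the descriptions of ascents, descents and leaves. Finally, $g(y)=0$ exactly for the roots $y\neq c_b$.
\end{proof}

\subsection{An identity of Worpitzky type}

We write $A_{>y}=\{x\in A:x>y\}$, and similarly for other inequalities. For $A=D=\emptyset$, the next lemma is Worpitzky's identity.

\begin{lemma}\label{lem:worp}
Let $A,D\subseteq[N]$, and put $w(\pi)=\sum_{y\in\Exc(\pi)}\big(\mathbf 1_A(\pi(y))+\mathbf 1_D(y)-1\big)$. Then, as polynomials in $z$,
\[
\prod_{y=1}^N\big(z+|A_{>y}|+|D_{<y}|\big)=\sum_{\pi\in\mathfrak S_N}\binom{z+N-1+w(\pi)}{N}.
\]
\end{lemma}

\begin{proof}
We use induction on $N$; for $N=1$ both sides equal $z$. Let $\alpha=\mathbf 1_A(N)$, fix $\pi'\in\mathfrak S_{N-1}$, and put $M=z+\alpha+N-2+w(\pi')$. There are $N$ ways to insert $N$ into the cycles of $\pi'$. The upper index $z+N-1+w(\pi)$ of the resulting permutation $\pi$ is
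\begin{itemize}
\item $M+1-\alpha$, if $N$ becomes a fixed point;
\item $M+\mathbf 1_D(y)$, if $N$ is inserted after some $y\notin\Exc(\pi')$;
\item $M+1-\mathbf 1_A(\pi'(y))$, if $N$ is inserted after some $y\in\Exc(\pi')$.
\end{itemize}
So it equals $M+1$ in $R=1-\alpha+|D_{<N}|-w(\pi')$ cases, and $M$ in the others. These $N$ permutations therefore contribute
\[
R\binom{M+1}{N}+(N-R)\binom MN=(M-N+1+R)\binom M{N-1}=\big(z+|D_{<N}|\big)\binom M{N-1}.
\]
The first factor on the right is the factor $y=N$ of the product. By the induction hypothesis, applied with $z+\alpha$ in place of $z$, the sum of $\binom M{N-1}$ over $\pi'$ is the product of the other factors.
\end{proof}

\subsection{Proof of Theorems \ref{thm:numbers} and \ref{thm:sets}}

We first count the objects with $\Asc\subseteq A$ and $\Des\subseteq D$. For a mapping, $f(y)$ may be $y$, an element of $A_{>y}$, or an element of $D_{<y}$. Hence the count is the product in Lemma~\ref{lem:worp} with $z=1$. For trees, Lemma~\ref{lem:code} gives the count $\prod_{y=1}^N(|A_{>y}|+|D_{\le y}|)$. This is the product in Lemma~\ref{lem:worp} for the sets $A\cap[N]$ and $\{y\in[N]:y+1\in D\}$, with
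\begin{equation}\label{eq:z}
z=\mathbf 1_A(n)+\mathbf 1_D(1).
\end{equation}
In both cases the count therefore equals
\[
\sum_{\pi\in\mathfrak S_N}\binom{N-\eps-\exc(\pi)+|A\cap\Top(\pi)|+|D\cap\Bot(\pi)|}{N}.
\]
By Vandermonde's identity, the summand is
\[
\sum_{A'\subseteq A\cap\Top(\pi)}\ \sum_{D'\subseteq D\cap\Bot(\pi)}\binom{N-\eps-\exc(\pi)}{N-|A'|-|D'|}.
\]
M\"obius inversion over pairs of subsets now proves Theorem~\ref{thm:sets}. Summing over $|A|=i$ and $|D|=j$, with $s=\exc(\pi)+\eps$, gives \eqref{eq:H} and Theorem~\ref{thm:numbers}.\qed

\section{Stability}\label{sec:stable}

The idea is to multiply $H(i,j)$ by $j!$. The resulting homogeneous polynomials
\[
R_N(a,d,u)=\sum_{i,j}j!\,H(i,j)\,a^id^ju^{N-i-j}
\]
satisfy a recurrence built from the operators
\[
\oP_M=M+(a-u)\partial_u,\qquad \oQ_M=u+Md-d^2\partial_d .
\]

\subsection{A recurrence}

\begin{lemma}\label{lem:rec}
For trees, $R_1=a+d$ and $R_N=\oP_N\oQ_NR_{N-1}$. For mappings, $R_1=u$ and $R_N=\oQ_{N-1}\oP_NR_{N-1}$.
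\end{lemma}

\begin{proof}
Put $\partial=\partial_a+\partial_u$, $\oX=1+d\,\partial$ and $\mu_{s,t}=\oX^s(a^su^t)$. Taylor's formula gives
\[
\mu_{s,t}=\sum_j\binom sj d^j\partial^j(a^su^t)=\sum_{i+j+k=s+t}j!\binom si\binom sj\binom tk a^id^ju^k .
\]
By \eqref{eq:H}, it follows that $R_N=\sum_s\Euler N{s-\eps}\mu_{s,N-s}$.

Since $\partial(a-u)=0$, the operator $\oP_M$ commutes with $\oX$. For $f=f(a,u)$ we have $\oX^s(uf)=u\oX^sf+sd\,\oX^{s-1}f$ and $d\,\partial_d\oX^sf=s(\oX^s-\oX^{s-1})f$. Hence
\[
\oQ_M\oX^sf=\oX^s\big((u+(M-s)d)f\big).
\]
Now let $s+t=N-1$. Then $\oP_N(a^su^t)=\partial(a^{s+1}u^t)$, and we obtain
\begin{align*}
\oP_N\oQ_N\,\mu_{s,t}&=\oX^s\big(s\,a^su^{t+1}+(t+1)(1+d\,\partial)(a^{s+1}u^t)\big)=s\,\mu_{s,t+1}+(t+1)\,\mu_{s+1,t},\\
\oQ_{N-1}\oP_N\,\mu_{s,t}&=\oX^s\big((u+td)\,\partial(a^{s+1}u^t)\big)=(s+1)\,\mu_{s,t+1}+t\,\mu_{s+1,t}.
\end{align*}
Both claims now follow from $\Euler Ns=(s+1)\Euler{N-1}s+(N-s)\Euler{N-1}{s-1}$.
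\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

The following facts are classical in substance; the first is Laguerre's theorem on polar derivatives. We include the short proofs.

\begin{lemma}\label{lem:ops}
Let $f=\sum_jf_j(a,u)\,d^j$ be stable of total degree at most $M$, where $M\ge1$. Then $\oP_Mf$, $\oQ_Mf$ and $\sum_jf_jd^j/j!$ are stable.
\end{lemma}

\begin{proof}
Fix $a,d,u\in\mathbb H$. As a polynomial in any one variable, $f$ has $M$ zeros $\rho_1,\dots,\rho_M$ in $\mathbb L=\{\operatorname{Im}\rho\le0\}\cup\{\infty\}$, where missing zeros are placed at $\infty$.

With the zeros in $u$, we have $\oP_Mf/f=\sum_\nu\frac{a-\rho_\nu}{u-\rho_\nu}$. The map $\rho\mapsto\frac{a-\rho}{u-\rho}$ sends $\mathbb L$ to a closed disc, or to a point, that does not contain $0$. By convexity the sum is nonzero.

With the zeros in $d$, we have $\oQ_Mf/f=u+\sum_\nu(d^{-1}-\rho_\nu^{-1})^{-1}$, where a zero $\rho_\nu=0$ contributes $0$. Every term of the sum has nonnegative imaginary part, so the total lies in $\mathbb H$.

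Finally, write $f=c\prod_{\nu=1}^b(d-\rho_\nu)$ with finite $\rho_\nu$. Then
\[
\sum_j\frac{f_jd^j}{j!}=\frac c{b!}\prod_{\nu=1}^b(1-\rho_\nu\partial_d)\,d^b .
\]
If a nonconstant polynomial $g$ has no zeros in $\mathbb H$, then $\operatorname{Im}(g'/g)<0$ on $\mathbb H$. Since $\operatorname{Im}(1/\rho)\ge0$ for nonzero $\rho\in\mathbb L$, the polynomial $g-\rho g'$ has no zeros in $\mathbb H$ either. Applying this $b$ times finishes the proof.
\end{proof}

By Lemmas~\ref{lem:rec} and~\ref{lem:ops}, every $R_N$ is stable, and hence so is $\sum H(i,j)a^id^ju^{N-i-j}$. By Hurwitz's theorem we may set $u=1$. The resulting real polynomial is also nonzero when both variables lie in the lower half-plane. Substituting $a=1/v$ and $d=1/w$ and multiplying by $(vw)^n$ proves stability for $N\ge1$. The tree with one node is trivial.

Stability is preserved by setting $v=w$. It is also preserved by differentiating $\ell$ times in $w$ and then setting $w=0$, unless the result is zero; this follows from the theorems of Gauss--Lucas and Hurwitz. A stable univariate polynomial with nonnegative coefficients has only real nonpositive zeros, so it factors into Bernoulli generating functions, up to a constant.\qed

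\begin{remark}\label{rem:notstable}
One cannot give each node its own variables. Consider $\sum_f\prod_{x\in\Asc(f)}a_x\prod_{x\in\Des(f)}d_x$ over all $3$-mappings. At $a_2=0$ and $d_1=\frac12$ it equals $\frac12(5+3d_2+11a_3+7a_3d_2)$. This vanishes at $d_2=\ii$ and $a_3=(-38+\ii)/85$, so the polynomial is not stable.
\end{remark}

\section{Joint asymptotic behaviour}\label{sec:asymp}

We write \eqref{eq:H} as an expectation over a binomial distribution. The point is that one binomial law describes all regimes at once: the sum may have a Gaussian profile, a Poisson profile, or a single dominant term. Throughout the proof of Theorem~\ref{thm:uniform}, $N$ is large, and $c>0$ and all implied constants are absolute.

\subsection{Eulerian numbers}

The quotient $\Euler N{x-\eps}/N!$ is the density at $x+1-\eps$ of a sum of $N+1$ independent uniform variables on $[0,1]$. The saddle-point approximation to this density has a uniform relative error on the whole support; see Daniels~\cite{Dan} and, for Eulerian numbers, Janson~\cite[Section~6]{Jan}. In our notation,
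\begin{equation}\label{eq:euler}
\Euler N{x-\eps}=E(x)\big(1+\OO(1/N)\big)\qquad\text{uniformly for all integers }\eps\le x\le N-1+\eps .
\end{equation}
Since $H(i,0)=\Euler N{i-\eps}$ by \eqref{eq:H}, this settles the case $j=0$.

We need some estimates for $K$. Put $\lambda=1+|\theta|$. From $K(\theta)=\max(\theta,0)-\ln|\theta|+\ln(1-e^{-|\theta|})$ and $K''>0$ we get
\begin{equation}\label{eq:K}
\min(K',1-K')\asymp\lambda^{-1},\qquad K''\asymp\lambda^{-2},\qquad K^{(\nu)}=\OO(\lambda^{-\nu})\quad(2\le\nu\le6).
\end{equation}
Since $\frac d{dx}=\frac1{(N+1)K''}\frac d{d\theta}$, it follows for $1\le\nu\le4$ that
\begin{equation}\label{eq:theta}
\theta'(x)\asymp\frac{\lambda^2}N,\qquad \theta^{(\nu)}(x)=\OO\Big(\frac{\lambda^{\nu+1}}{N^\nu}\Big),\qquad \frac{d^\nu}{dx^\nu}\ln K''(\theta(x))=\OO\Big(\frac{\lambda^\nu}{N^\nu}\Big).
\end{equation}

Next, $K'(\theta)=\frac12+\frac12\mathcal L(\theta/2)$, where $\mathcal L(y)=\coth y-1/y=\sum_{\nu\ge1}2y/(y^2+\pi^2\nu^2)$. The series shows that $\mathcal L'\le\mathcal L/y$. Hence $1-\mathcal L^2=\mathcal L'+2\mathcal L/y\ge3\mathcal L'$. This says that $3K''\le K'(1-K')$, and therefore
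\begin{equation}\label{eq:three}
\theta'(x)\ge\frac3{x+1}+\frac3{N-x+1}.
\end{equation}

\subsection{The saddle point}

From now on let $i\ge j\ge1$ and $i+j\le N$. Equation \eqref{eq:saddle} says that $s$ is a zero of
\[
\gamma(x)=\theta(x)+\ln\frac{(x-i)(x-j)(N-x)}{x^2(i+j-x)},\qquad i<x<i+j.
\]
We have
\[
\gamma'(x)=\theta'(x)+\Big(\frac1{x-i}+\frac1{x-j}-\frac2x\Big)+\Big(\frac1{i+j-x}-\frac1{N-x}\Big)>0 .
\]
At the left endpoint $\gamma$ tends to $-\infty$. At the right endpoint it tends to $+\infty$, except for trees with $i+j=N$. In that case the limit is $\theta(N)+\ln(ij/N^2)$, which is positive because $\theta(N)\sim N$. Thus $s$ exists and is unique.

From now on, $\theta$ and $\lambda$ without an argument refer to the point $s$. Put
\[
L=\frac N\lambda,\qquad V=\frac{pr}j,\qquad \eta=\begin{cases}r&\text{if }\theta\le0,\\ p&\text{if }\theta>0.\end{cases}
\]

\begin{lemma}\label{lem:saddle}
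We have $s\ge cL$, $\;t+\eps\ge cL$, $\;q\ge cs$, and $V\le\eta=\OO(Ne^{-\lambda})$.
\end{lemma}

\begin{proof}
The first two bounds follow from \eqref{eq:K} and $s\ge1$. Since $p+r=j$, we have $V\le\min(p,r)$. We shall also use $p\le q\le s$, $\;r\le t\le N$, and $q+r=i\ge s/2$.

Let $\theta\le0$. Then \eqref{eq:saddle} gives $r\le Ne^{-|\theta|}(q/s)^2$, which proves the bound on $\eta$. As $N=\OO(\lambda s)$, it also gives $r=\OO(q)$. Hence $s\le2(q+r)=\OO(q)$.

Let $\theta>0$, so that $s\ge(N-1)/2$. If $r\le s/4$, then $q\ge s/4$. Otherwise $t\ge r\ge cN$, so $\lambda=\OO(1)$ and $q^2\ge pq=e^{-\theta}s^2r/t\ge cs^2$. In both cases $q\ge cs$, and then $p\le e^{-\theta}s^2/q=\OO(Ne^{-\lambda})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:uniform}}

For $j\le x\le N$ define
\[
\phi(x)=\ln E(x)+\ln\frac{x!^2\,(N-x)!}{(x-j)!},
\]
with the convention $\phi(N)=-\infty$ for mappings. With the digamma function $\psi$,
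\[
\phi'(x)=-\theta(x)-\tfrac12\tfrac d{dx}\ln K''(\theta(x))+2\psi(x+1)-\psi(N-x+1)-\psi(x-j+1).
\]
The function $\psi'$ is decreasing, and $\psi'(y)\le2/y$ for $y\ge1$. So \eqref{eq:theta} and \eqref{eq:three} give
\[
\phi''(x)\le-\theta'(x)\big(1-\OO(1/N)\big)+\frac2{x+1}+\frac2{N-x+1}<0 .
\]
Thus $\phi$ is concave. Moreover, $0<\psi(y+1)-\ln y<1/y$ for $y>0$, so \eqref{eq:saddle} implies
\begin{equation}\label{eq:delta}
\delta:=\phi'(s)-\ln\frac pr=\OO\Big(\frac1L+\frac1s+\frac1t+\frac1q\Big).
\end{equation}

Let $P$ be binomial with parameters $j$ and $p/j$, and let $Z=P-p$, which has mean $0$ and variance $V$. Put
\[
\Delta(y)=\phi(s+y)-\phi(s)-y\ln(p/r).
\]
By concavity, $\Delta(y)\le\delta y$. All terms of \eqref{eq:H} are nonnegative, so \eqref{eq:euler} yields
\[
\big(1+\OO(1/N)\big)H(i,j)=\frac1{i!\,j!^2\,k!}\sum_{\nu=0}^j\binom j\nu e^{\phi(i+\nu)}=\frac{e^{\phi(s)}}{i!\,j!^2\,k!}\cdot\frac{j^j}{p^pr^r}\cdot\EE\,e^{\Delta(Z)} .
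\]
It remains to prove that
\begin{equation}\label{eq:goal}
\EE\,e^{\Delta(Z)}=(1+\kappa V)^{-1/2}\big(1+\OO(1/N)\big).
\end{equation}

\smallskip\noindent\emph{Case 1: $\lambda>N^{1/4}$.}
Here $\eta=\OO(N^{-3})$. Let $Y=j-P$ if $\theta\le0$, and $Y=P$ if $\theta>0$. Then $Y$ is binomial with mean $\eta$, and $|Z|=|Y-\eta|$.

We have $s\ge1$ and $q\ge c$. Also $t\ge\frac12$: for $\theta\le0$ because $s\le(N+1)/2$, and for $\theta>0$ because $t\ge r=j-\eta$. Hence $\lambda=\OO(N)$, $\delta=\OO(1)$ and $\kappa=\OO(N)$, and $\phi''=\OO(N)$ within distance $\eta$ of $s$.

The event $Y=0$ has probability $1-\OO(\eta)$, and on it $\Delta(Z)=\OO(\eta+N\eta^2)=\OO(\eta)$. The event $Y\ge1$ contributes at most
\[
\EE\,e^{|\delta|Y}-\PP(Y=0)\le\exp\big(\eta(e^{|\delta|}-1)\big)-1+\eta=\OO(\eta).
\]
Since $\kappa V=\OO(N\eta)$, both sides of \eqref{eq:goal} are $1+\OO(1/N)$.

\smallskip\noindent\emph{Case 2: $\lambda\le N^{1/4}$.}
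Now $L\ge N^{3/4}$ and $s,t,q\ge cL$. From \eqref{eq:theta}, \eqref{eq:three} and \eqref{eq:delta} we get
\[
\delta=\OO(1/L),\qquad 0<\kappa=\OO(N/L^2),\qquad \phi''(s)=-\kappa+\OO(L^{-2}).
\]
Choose a small constant $c_1>0$. For $|x-s|\le c_1L$, the numbers $x$, $N-x$ and $x-j$ are within a factor $2$ of $s$, $t$ and $q$. There $1+|\theta(x)|\asymp\lambda$, and so $\phi^{(\nu)}(x)=\OO(N/L^\nu)$ for $\nu=3,4$. For $|y|\le c_1L$ we can therefore write $\Delta(y)=-\kappa y^2/2+W$, where
\[
W=\delta y+\frac{\phi'''(s)}6y^3+\OO\Big(\frac{y^2}{L^2}+\frac{Ny^4}{L^4}\Big),\qquad W=\OO\Big(\frac{|y|}L+\frac{N|y|^3}{L^3}\Big).
\]
Both $\Delta(y)\le\delta y$ and $-\kappa y^2/2$ are bounded above by a constant. Taylor's formula thus gives
\[
e^{\Delta(y)}=e^{-\kappa y^2/2}(1+W)+\OO(W^2).
\]

Since $V=\OO(L)$, Bernstein's inequality gives $\PP(|Z|>c_1L)\le2e^{-cL}$. We always have $|Z|\le N$ and $e^{\Delta(Z)}\le e^{|\delta|N}=e^{\OO(\lambda)}$, so this event is negligible. Furthermore, $\EE Z^{2\nu}=\OO(V+V^\nu)=\OO(N^\nu e^{-\lambda})$ for $\nu=1,2,3$. Hence
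\[
\EE\Big(\frac{Z^2}{L^2}+\frac{NZ^4}{L^4}+\frac{N^2Z^6}{L^6}\Big)=\OO\Big(\frac{\lambda^6e^{-\lambda}}N\Big)=\OO(1/N).
\]
With $M_\nu=\EE\big(Z^\nu e^{-\kappa Z^2/2}\big)$ we conclude that
\begin{equation}\label{eq:M}
\EE\,e^{\Delta(Z)}=M_0+\delta M_1+\tfrac16\phi'''(s)M_3+\OO(1/N).
\end{equation}

To evaluate $M_\nu$, consider $\chi(\omega)=\EE\,e^{\ii\omega Z}$. We claim that, for all real $\omega$,
\begin{equation}\label{eq:chi}
\chi(\omega)=e^{-V\omega^2/2}+\OO(V|\omega|^3),\qquad \operatorname{Re}\chi(\omega)=e^{-V\omega^2/2}+\OO(V\omega^4+V^2\omega^6).
\end{equation}
For $|\omega|\le1$, expanding the $j$ Bernoulli factors gives $\ln\chi(\omega)=-V\omega^2/2-\ii\,\EE(Z^3)\,\omega^3/6+\OO(V\omega^4)$, where $|\EE Z^3|\le V$. Both $\ln\chi(\omega)$ and $-V\omega^2/2$ have nonpositive real part, so \eqref{eq:chi} follows from Taylor's formula for the exponential. For $|\omega|>1$, both $\chi(\omega)$ and $e^{-V\omega^2/2}$ are $1+\OO(V\omega^2)$, which suffices.

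Let $\zeta$ be standard normal, and let $\mathrm{He}_\nu$ be the Hermite polynomials. From $\EE\big(\mathrm{He}_\nu(\zeta)e^{\ii y\zeta}\big)=(\ii y)^\nu e^{-y^2/2}$ we get
\[
M_\nu=(\ii\sqrt\kappa)^{-\nu}\,\EE\big(\mathrm{He}_\nu(\zeta)\,\chi(\sqrt\kappa\,\zeta)\big).
\]
For $\nu=0$ we use the second estimate in \eqref{eq:chi}. For odd $\nu$ we use the first, whose main term contributes zero by parity. This gives
\[
M_0=(1+\kappa V)^{-1/2}+\OO(V\kappa^2+V^2\kappa^3),\qquad M_1=\OO(V\kappa),\qquad M_3=\OO(V).
\]
Insert these into \eqref{eq:M}, together with $V=\OO(Ne^{-\lambda})$, $\kappa=\OO(\lambda^2/N)$, $\delta=\OO(\lambda/N)$ and $\phi'''(s)=\OO(\lambda^3/N^2)$. Each of the resulting errors is $\OO(\lambda^6e^{-\lambda}/N)=\OO(1/N)$. Finally, $0<\kappa V=\OO(1)$, so the absolute error is also a relative error. This proves \eqref{eq:goal} and the theorem.\qed

\subsection{Proof of Corollary \ref{cor:local}}

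We have
\[
\Psi_\sigma=I'(\sigma)+\ln\frac{(\sigma-\alpha)(\sigma-\beta)(1-\sigma)}{\sigma^2(\alpha+\beta-\sigma)} .
\]
As for $\gamma$, this increases from $-\infty$ to $+\infty$ with positive derivative. So $\Psi$ has a unique minimizer $\sigma$, which depends smoothly on $(\alpha,\beta)$. On compact subsets of $\mathcal T$, comparison with \eqref{eq:saddle} shows that $s/N=\sigma+\OO(1/N)$. Hence $\Psi(\alpha,\beta,s/N)=J(\alpha,\beta)+\OO(N^{-2})$.

Now apply Stirling's formula to \eqref{eq:uniform}, and use $j^2(1+\kappa V)=jpr\,\gamma'(s)$. This gives the first claim, with $\theta=I'(\sigma)$ and
\begin{equation}\label{eq:C}
C_\eps(\alpha,\beta)=\frac{e^{K(\theta)-\theta+\eps(\theta-1)}\;\sigma\sqrt{1-\sigma}}{2\pi\sqrt{K''(\theta)\,\Psi_{\sigma\sigma}\,\alpha\beta(1-\alpha-\beta)(\sigma-\alpha)(\sigma-\beta)(\alpha+\beta-\sigma)}} .
\end{equation}

Probabilities are at most $1$, so $J\ge0$. By \cite[Theorem~4]{LP}, the random vector $\xi$ converges in distribution to the centred normal law with covariance matrix $\Sigma$. This forces $J$, and hence its gradient, to vanish at $(e^{-1},e^{-1})$. Taylor expansion at that point gives the second claim, with the Hessian of $J$ in place of $\Sigma^{-1}$ and $C_\eps(e^{-1},e^{-1})$ in place of $1/(2\pi\sqrt{\det\Sigma})$. Summing over bounded boxes and comparing with the same central limit theorem identifies these constants.\qed

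\section{Relation to Gessel's count of ascents and leaves}\label{sec:leaves}

In \cite[Section~5.2]{LP} it is stated that, in a random tree, the pair (number of ascents, number of leaves) has the same distribution as $(|\Asc|,|\Des|+1)$. This fails for $n=2$: both trees have one leaf, but one of them has a descent. The functional equation of~\cite{Ges} concerns forests, and for forests the statement is true. Theorem~\ref{thm:bij} supplies the combinatorial explanation.

\begin{proof}[Proof of Theorem~\ref{thm:bij}]
We regard both kinds of object as words $g:[N]\to\Omega$, where $N=n-\eps$. For mappings, $\eps=0$ and $\Omega=[n]$. For forests we use Lemma~\ref{lem:code}, with $\eps=1$ and $\Omega=\{0,\dots,n\}$. The letter $g(y)$ contributes an ascent if $g(y)>y$, and a descent if $g(y)\in[y-1+\eps]$.

We build the image word $g^*$ from left to right. Let $A_y$ and $D_y$ be the sets of ascents and descents contributed by $g(1),\dots,g(y-1)$. Let $U_y=\{g^*(1),\dots,g^*(y-1)\}$, together with $0$ in the case of forests. We maintain two properties, which are clear for $y=1$:
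\begin{itemize}
\item[(a)] the letters $g^*(1),\dots,g^*(y-1)$ also contribute the ascent set $A_y$;
\item[(b)] $|U_y|=y-1+\eps-|D_y|$.
\end{itemize}

The letters that would create a new ascent in step $y$ form the set $C_y=\{y+1,\dots,n\}\setminus A_y$. Those that would create a new descent form $B_y=[y-1+\eps]\setminus D_y$. Clearly $B_y$ is disjoint from $C_y$. By (a), $U_y$ is disjoint from $C_y$ too, and by (b) we have $|B_y|=|U_y|$. Let $\beta_y$ be the permutation of $\Omega$ that fixes $C_y$ pointwise, maps $B_y$ increasingly onto $U_y$, and is increasing on the remaining letters. Put
\[
g^*(y)=\beta_y(g(y)).
\]

Property (a) persists because $\beta_y$ fixes $C_y$ pointwise. If $g(y)\in B_y$, then $D_y$ grows by one element and $U_y$ does not change. Otherwise $U_y$ grows by one element and $D_y$ does not change. So (b) persists as well.

Each $\beta_y$ depends only on the earlier letters. Hence $g$ can be recovered from $g^*$ letter by letter, and $g\mapsto g^*$ is a bijection. If $g$ has $j$ descents, then $|U_{N+1}|=n-j$. Thus exactly $j+\eps$ letters of $\Omega$ lie outside $U_{N+1}$, and these are the leaves of $g^*$.
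\end{proof}

\begin{example}
The mapping $g=(2,1,1)$ has $\Asc=\{2\}$ and one descent. Here $\beta_1$ and $\beta_3$ are the identity, while $\beta_2$ exchanges $1$ and $2$. So $g^*=(2,2,1)$, which has $\Asc=\{2\}$ and one leaf.
\end{example}

\begin{remark}
The central limit theorem for ascents and leaves in trees stated in~\cite{LP} remains valid. By Theorem~\ref{thm:bij} and \cite[Theorem~4]{LP}, it holds for mappings. The bijection $\varphi$ of~\cite{LP} between marked trees and mappings preserves the ascents and changes the in-degree of the marked node only. It therefore changes the number of leaves by at most one.
\end{remark}

\begin{remark}
For forests, the letter $0$ increases $z$ in \eqref{eq:z} by one. The argument of Section~\ref{sec:exact} and Theorem~\ref{thm:bij} then show that, for $n\ge2$, the number of forests on $[n]$ with $i$ ascents and $j+1$ leaves is
\[
\sum_{s=1}^{n-1}\Euler{n-1}{s-1}\binom si\binom sj\binom{n-s}{n-1-i-j}.
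\]
This makes Gessel's symmetry in $i$ and $j$ evident. Conjugating the reversal of labels by the bijection of Theorem~\ref{thm:bij} gives an involution that realizes the symmetry. A bijective proof of the symmetry itself was given earlier by Kalikow~\cite{Kal}.
\end{remark}

\end{document}
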